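\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\Om}{\Omega}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\LC}{\mathfrak{Ric}}
\newcommand{\RB}{\mathrm{Ric}^{\mathrm B}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\cA}{c_1^{\mathrm{AC}}}
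\newcommand{\cB}{c_1^{\mathrm{BC}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Stable Calabi-Yau theorems for the Levi-Civita Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we solve the existence problem for Levi-Civita Ricci-flat metrics on arbitrary compact complex manifolds up to taking products. Some power $X^k$ has such a metric if and only if $X$ satisfies a numerical positivity condition or is balanced with $\cB(X)=0$. The product of $X$ with a Hopf surface of class $1$ has one if and only if $\cA(X)=0$. For principal torus bundles over K\"ahler manifolds the first criterion holds with $k=1$. We prove the corresponding results for the Bismut connection as well.
\end{abstract}

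\maketitle
{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

By Yau's theorem \cite{Yau}, the first Chern class is the only obstruction to a Ricci-flat K\"ahler metric on a compact K\"ahler manifold. A basic problem in Hermitian geometry is to find out what remains of this theorem without the K\"ahler condition. Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$. Besides the Chern connection, whose Ricci form we denote by $\Ric(\omega)$, the bundle $T^{1,0}X$ carries
\begin{enumerate}
\item[(A)] the Levi-Civita connection, obtained by projecting the Riemannian connection to $T^{1,0}X$;
\item[(B)] the Bismut connection, which is the Hermitian connection with totally skew-symmetric torsion.
\end{enumerate}
Their first Ricci forms are (\cite{LY14}, \cite{AI})
\begin{equation}\label{ricci}
\LC(\omega)=\Ric(\omega)-\tfrac12(\p\p^*\omega+\bp\bp^*\omega),\qquad
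\RB(\omega)=\Ric(\omega)-dd^*\omega .
\end{equation}
They represent the first Aeppli-Chern class $\cA(X)$ and the real first Chern class $c_1(X)$ respectively. (We omit all factors $2\pi$.) Metrics with $\RB=0$ are also called Calabi-Yau with torsion.

Liu and Yang asked whether $\cA(X)=0$ implies the existence of a metric with $\LC(\omega)=0$ (\cite{LY14}, \cite[Question~1.1]{LY17}). Gutowski, Ivanov and Papadopoulos \cite{GIP} conjectured that $c_1(X)=0$ implies the existence of a metric with $\RB(\omega)=0$. Both statements fail. Fino and Grantcharov \cite{FG} disproved the second. The first fails on Kodaira and Inoue surfaces, by the following result of He, Liu and Yang \cite{HLY}, which extends \cite{LY17}.

\begin{theorem}[\cite{HLY}]\label{surfaces}
A compact complex surface with a Levi-Civita Ricci-flat metric is a K\"ahler Calabi-Yau surface or a Hopf surface. Every Hopf surface of class $1$ has such a metric.
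\end{theorem}

In higher dimensions, a Levi-Civita Ricci-flat metric is conformally balanced unless $\kappa(X)=-\infty$ \cite[Theorem~3.7]{HLY}. Outside the balanced case, the known existence results concern special geometries. Correa treated suspensions of Sasaki-Einstein manifolds \cite{C1} and certain torus bundles over K\"ahler-Einstein Fano manifolds \cite{C2}. For the Bismut connection there are sufficient conditions on torus bundles \cite{GGP,Ba}, and constructions and obstructions on homogeneous spaces \cite{Gr,Lau}. We know of no converse to the obstructions that applies to a general compact complex manifold.

A K\"ahler manifold is Calabi-Yau if and only if its powers are, and if and only if its product with a given K\"ahler Calabi-Yau manifold is. We show that the Hermitian problem has a complete answer once such products are allowed.

We call a $(0,1)$-form $\beta$ a \emph{Ricci primitive} if $\Re(-\sq\p\beta)$ is the Chern Ricci form of some Hermitian metric. Such a form exists exactly when $\cA(X)=0$. Its degree with respect to a Gauduchon metric $\omega$ is the complex number
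\begin{equation}\label{degree}
\deg_\omega\beta=\int_X-\sq\,\p\beta\wedge\frac{\omega^{n-1}}{(n-1)!}.
\end{equation}
The real part is the usual degree of $K_X^{-1}$. We say that $\beta$ is \emph{positive} if $\deg_\omega\beta$ is a positive real number for some Gauduchon metric $\omega$.

\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of dimension $n\geq2$. The following are equivalent:
\begin{enumerate}
\item $X^k$ admits a Levi-Civita Ricci-flat metric for some $k\geq1$;
\item $X^k$ admits a Levi-Civita Ricci-flat metric for all large $k$;
\item $X$ has a positive Ricci primitive, or $X$ is balanced and $\cB(X)=0$.
\end{enumerate}
The same holds for Bismut Ricci-flat metrics if the Ricci primitive in $(3)$ is required to be $\bp$-closed.
\end{theorem}

\begin{remark}
Positivity is a condition on the pseudo-effective cone of $X$ (Proposition \ref{dual}). If $K_X$ is a flat line bundle, then $X$ has a positive Ricci primitive if and only if $K_X$ is not pseudo-effective. In general the imaginary part of \eqref{degree} is a further obstruction (Corollary \ref{CE}). The proof gives an explicit bound for $k$ (Theorem \ref{effective}).
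\end{remark}

The positivity condition disappears if we multiply by a Hopf surface. Recall that a Hopf surface of class $1$ is the quotient $H_{a,b}$ of $\C^2\setminus\{0\}$ by $(z,w)\mapsto(az,bw)$, where $|a|\geq|b|>1$. With this factor, the analogue of the Calabi conjecture holds for every $X$.

\begin{theorem}\label{hopf}
Let $X$ be a compact complex manifold of positive dimension, and let $H$ be a Hopf surface of class $1$.
\begin{enumerate}
\item Every real $(1,1)$-form on $X$ representing $\cA(X)$ pulls back to $\LC(\omega)$ for some Hermitian metric $\omega$ on $X\times H$.
\item Every closed real $2$-form on $X$ representing $c_1(X)$ pulls back to $\RB(\omega)$ for some Hermitian metric $\omega$ on $X\times H$.
\end{enumerate}
In particular, $X\times H$ has a Levi-Civita Ricci-flat metric if and only if $\cA(X)=0$, and a Bismut Ricci-flat metric if and only if $c_1(X)=0$.
\end{theorem}

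\begin{remark}
Thus the question of Liu-Yang and the conjecture of Gutowski-Ivanov-Papadopoulos both have affirmative answers after stabilization by $\Sph^3\times\Sph^1$. The K\"ahler surfaces in Theorem \ref{surfaces} cannot replace $H$. Their products with a Kodaira surface have $\cB=0$ and are not balanced, so Proposition \ref{necessary} excludes them.
\end{remark}

Theorem \ref{hopf} follows from an existence criterion on manifolds with a suitable holomorphic vector field, which reduces the equation $\LC(\omega)=0$ to an inequality for the total scalar curvature (Corollary \ref{scalar}). The same criterion shows that no product is needed for torus bundles.

\begin{theorem}\label{bundle}
Let $X$ be a holomorphic principal bundle over a compact K\"ahler manifold, with fiber a compact complex torus and $\dim X\geq2$. Then $X$ admits a Levi-Civita Ricci-flat metric if and only if it satisfies condition $(3)$ of Theorem \ref{main}. The corresponding statement for the Bismut connection holds if $\dim X\geq3$.
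\end{theorem}

\begin{remark}
No invariance is assumed of the metric, and no curvature condition is imposed on the base. For example, every uniruled projective manifold is the base of a Levi-Civita Ricci-flat elliptic bundle (Corollary \ref{uniruled}). When the base is not projective, the proof uses a recent preprint of Tosatti \cite{To}. Theorems \ref{main} and \ref{hopf} do not depend on it.
\end{remark}

We have not been able to decide whether the powers in Theorem \ref{main} are ever needed.

\begin{question}
Does every compact complex manifold with a positive Ricci primitive admit a Levi-Civita Ricci-flat metric?
\end{question}

\section{Preliminaries}

\subsection{Hermitian metrics and their torsion forms}
All manifolds are connected, and $n\geq2$ unless stated otherwise. For a complex number $c$, the notation $c>0$ means that $c$ is real and positive. We often omit pull-backs from the notation.

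A real $(n-1,n-1)$-form $\Theta$ is \emph{positive} if $\sq\alpha\wedge\bar\alpha\wedge\Theta>0$ for every nonzero $(1,0)$-covector $\alpha$. The map
$$\omega\longmapsto\Om=\frac{\omega^{n-1}}{(n-1)!}$$
is a bijection from Hermitian metrics to positive $(n-1,n-1)$-forms \cite{Mi}, so we also call $\Om$ a metric. Its \emph{torsion form} is the unique $(0,1)$-form $\tau$ with
\begin{equation}\label{tau}
\bp\Om=\tau\wedge\Om .
\end{equation}
One has $\tau=\Lambda\bp\omega$ and $\p^*\omega=-\sq\tau$ \cite[Lemma~3.1]{HLY}. We write $\gamma\sim\gamma'$ if $\gamma-\gamma'=\bp\phi$ for a smooth \emph{complex} valued function $\phi$. The torsion form of $e^f\omega$ is $\tau+(n-1)\bp f$, which is equivalent to $\tau$.

\subsection{Special metrics}
The metric $\Om$ is \emph{balanced} if $d\Om=0$, and \emph{Gauduchon} if $\p\bp\Om=0$. On a curve we take both conditions to mean that $\Om$ is a positive constant. Integration along the fibers of a holomorphic submersion of compact manifolds preserves positivity and commutes with $\p$ and $\bp$. Hence it preserves both classes of metrics.

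We use two facts due to Gauduchon \cite{Ga}. Every conformal class contains a Gauduchon metric. If $\Om$ is Gauduchon and $W$ is a complex $(n,n)$-form, then
\begin{equation}\label{poisson}
\sq\p\bp\phi\wedge\Om=W\quad\text{has a smooth solution if }\int_XW=0 .
\end{equation}

\subsection{Bott-Chern and Aeppli cohomology}
The Bott-Chern cohomology $H_{\mathrm{BC}}$ is $\ker d/\operatorname{im}\p\bp$, and the Aeppli cohomology $H_{\mathrm A}$ is $\ker\p\bp/(\operatorname{im}\p+\operatorname{im}\bp)$. The classes of $\Ric(\omega)$ in these groups are $\cB(X)$ and $\cA(X)$. Every real representative of $\cB(X)$ is the Chern Ricci form of a metric conformal to $\omega$. We have
$$H^{0,1}_{\mathrm A}(X)=\{\gamma:\p\bp\gamma=0\}/\sim,$$
and there is an exact sequence of finite dimensional spaces
\begin{equation}\label{exact}
0\longrightarrow H^{0,1}_{\bp}(X)\longrightarrow H^{0,1}_{\mathrm A}(X)\stackrel{\bp}{\longrightarrow}\{\text{antiholomorphic $2$-forms}\}.
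\end{equation}
A real class in $H^{1,1}_{\mathrm{BC}}(X)$ is \emph{pseudo-effective} if it contains a closed positive current. By Lamari's lemma \cite[Lemme~3.3]{Lam}, this holds if and only if its degree is nonnegative for every Gauduchon metric. A pseudo-effective class of degree zero for some Gauduchon metric is zero.

\subsection{The Levi-Civita and Bismut Ricci forms}
For a $(0,1)$-form $\gamma$ we put
$$F_\gamma=-\sq\,\p\gamma .$$
Then \eqref{ricci} reads
\begin{equation}\label{ricci2}
\LC(\omega)=\Ric(\omega)-\Re F_\tau,\qquad \RB(\omega)=\Ric(\omega)-2\Re(-\sq\,d\tau).
\end{equation}
In particular
\begin{align*}
\LC(e^f\omega)&=\LC(\omega)-\sq\p\bp f,\\
\RB(e^f\omega)&=\RB(\omega)+(n-2)\sq\p\bp f .
\end{align*}
So the problem is to prescribe the torsion form up to equivalence.

\begin{lemma}\label{reduction}
Let $\omega,\omega_0$ be Hermitian metrics, $\tau$ the torsion form of $\omega$, and $\beta$ a $(0,1)$-form.
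\begin{enumerate}
\item If $\tau\sim\beta$, some metric conformal to $\omega$ has $\LC=\Ric(\omega_0)-\Re F_\beta$.
\item If $2\tau\sim\beta$ and $n\geq3$, some metric conformal to $\omega$ has $\RB=\Ric(\omega_0)-\Re(-\sq\,d\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ricci2}, each equation holds for $\omega$ up to a term $\sq\p\bp u$ with $u$ real. A conformal change removes this term.
\end{proof}

\section{Geometry of the torsion form}

\subsection{Some computational formulas}
For $(0,1)$-forms we write
$$(\gamma,\gamma')=\int_X\sq\,\bar{\gamma'}\wedge\gamma\wedge\Om,\qquad
Q_\gamma=2\Re F_\gamma-\sq\,\bar\gamma\wedge\gamma,$$
and we put $I(\Om)=\|\tau\|^2=\|\p^*\omega\|^2$.

\begin{lemma}\label{parts}
For every metric $\Om$ and every $(0,1)$-form $\gamma$,
\begin{equation}\label{fisher}
\int_XF_\gamma\wedge\Om=(\gamma,\tau),\qquad
\int_XQ_\gamma\wedge\Om=I(\Om)-\|\gamma-\tau\|^2 .
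\end{equation}
\end{lemma}

\begin{proof}
Stokes' theorem gives $\int\p\gamma\wedge\Om=\int\gamma\wedge\p\Om=\int\gamma\wedge\bar\tau\wedge\Om$, which is the first formula. The second follows by completing the square.
\end{proof}

The second formula is the analogue of the familiar variational formula for the Fisher information. For any $(0,1)$-form $\beta$ and any Gauduchon metric $\Om$ we define $\deg_\Om\beta$ by \eqref{degree} and set
\begin{equation}\label{S}
\sS_\beta(\Om)=\deg_\Om\beta-I(\Om)=\int_XF_{\beta-\tau}\wedge\Om\ \in\C .
\end{equation}
Both numbers depend only on the equivalence class of $\beta$. If $\beta$ is a Ricci primitive, then $\Re\sS_\beta(\Om)=\int_X\LC(\omega)\wedge\Om$ is the total Levi-Civita scalar curvature.

All our metrics with prescribed torsion form come from the next identity.

\begin{lemma}\label{key}
Let $\Xi$ be a real $(n-2,n-2)$-form and $\sigma,\gamma$ be $(0,1)$-forms. Assume that
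$$\bp\Xi=\sigma\wedge\Xi,\qquad \bp\gamma\wedge\Xi=0,\qquad F_\gamma\wedge\Xi\ \text{is real}.$$
Then the real form
\begin{equation}\label{ansatz}
\Theta=(\sq\,\bar\gamma\wedge\gamma+F_\gamma)\wedge\Xi
\end{equation}
satisfies $\bp\Theta=(\sigma+\gamma)\wedge\Theta$.
\end{lemma}

\begin{proof}
We apply $\p$ to $\bp\gamma\wedge\Xi=0$ and use $\p\Xi=\bar\sigma\wedge\Xi$. This gives $\p\bp\gamma\wedge\Xi=0$. Hence
\begin{align*}
\bp\Theta-\sigma\wedge\Theta
&=\left(\bar{F_\gamma}\wedge\gamma-\sq\,\bar\gamma\wedge\bp\gamma+\sq\,\p\bp\gamma\right)\wedge\Xi\\
&=\gamma\wedge F_\gamma\wedge\Xi=\gamma\wedge\Theta .\qedhere
\end{align*}
\end{proof}

\begin{remark}
For $n=2$ and $\Xi=1$, \eqref{ansatz} is the formula for a locally conformally K\"ahler metric with potential \cite{OV}. The metrics of \cite{HLY} on Hopf surfaces are conformal to metrics of this form.
\end{remark}

\subsection{Ricci primitives}
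Ricci primitives form a real affine space which is stable under $\sim$. If $\beta$ is one, then $\Re F_\beta$ and $\bar{F_\beta}$ are $\bp$-closed. So $\p\bp\beta=0$, and $F_\beta$ defines a Bott-Chern class
$$[F_\beta]=\cB(X)+\sq\,\xi_\beta,\qquad \xi_\beta\in H^{1,1}_{\mathrm{BC}}(X,\R).$$

\begin{proposition}\label{necessary}
If $X$ has a Levi-Civita Ricci-flat metric, then $X$ has a positive Ricci primitive, or $X$ is balanced and $\cB(X)=0$. For a Bismut Ricci-flat metric the same holds with a $\bp$-closed primitive.
\end{proposition}

\begin{proof}
Let $t=1$ in the first case and $t=2$ in the second. By \eqref{ricci2}, $\beta=t\tau$ is a Ricci primitive, and $\bp\beta=0$ in the second case. Let $\Om'$ be a Gauduchon metric in the conformal class, with torsion form $\tau'$. Then $\beta\sim t\tau'$, so $\deg_{\Om'}\beta=tI(\Om')\geq0$ by \eqref{fisher}. If this number is zero, then $\Om'$ is balanced and $\beta\sim0$, whence $\cB(X)=0$.
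\end{proof}

The real part of this computation appears in \cite[Theorem~3.6]{HLY}; see also \cite{AI,FG}.

\begin{proposition}\label{dual}
A Ricci primitive $\beta$ is positive if and only if
\begin{enumerate}
\item $\cB(K_X)+\lambda\xi_\beta$ is not pseudo-effective for any $\lambda\in\R$, and
\item either $\xi_\beta=0$, or neither of $\pm\xi_\beta$ is pseudo-effective.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\deg_\Om\beta>0$, the classes in (1) have negative degree and $\xi_\beta$ has degree zero. So (1) and (2) hold.

Conversely, assume (1) and (2). If $\xi_\beta=0$, then $\beta$ is positive by Lamari's lemma. Let $\xi_\beta\neq0$, and suppose that the convex cone of all numbers $\deg_\Om\beta$ misses the positive real axis. A line through the origin separates these two cones. So there is $(p,q)\neq(0,0)$ with $p\leq0$ such that $p\,\cB(X)+q\,\xi_\beta$ has nonnegative degree for all $\Om$. This class is pseudo-effective, which contradicts (1) if $p<0$ and (2) if $p=0$.
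\end{proof}

If $K_X$ is flat and $s$ is a flat local frame of $K_X^{-1}$, then $\beta=\bp\log|s|^2_\omega$ is a globally defined $\bp$-closed Ricci primitive with $\xi_\beta=0$. So in this case a positive primitive exists if and only if $K_X$ is not pseudo-effective.

\section{The proof of Theorem \ref{main}}

The construction has two steps. On a product of two manifolds, the scalar inequality $\sS_\beta>0$ on each factor is enough to prescribe the torsion form. On a high power of $X$, this inequality follows from the positivity of the degree.

\begin{proposition}\label{product}
For $j=1,2$, let $\beta_j$ be a $(0,1)$-form on a compact complex manifold $X_j$, and let $\Om_j$ be a Gauduchon metric with $\sS_{\beta_j}(\Om_j)>0$. Then $X_1\times X_2$ has a Hermitian metric whose torsion form is equivalent to $\beta_1+\beta_2$.
\end{proposition}

\begin{proof}
Let $\tau_j$ be the torsion form of $\Om_j$, and let $V_j$ be a volume form on $X_j$ with total mass $\sS_{\beta_j}(\Om_j)$. By \eqref{S} and \eqref{poisson} there is $\gamma_j\sim\beta_j-\tau_j$ with $F_{\gamma_j}\wedge\Om_j=V_j$. Put
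$$\Xi=\Om_1\wedge\Om_2,\qquad\sigma=\tau_1+\tau_2,\qquad\gamma=\gamma_1+\gamma_2 .$$
Then $\bp\Xi=\sigma\wedge\Xi$. Also $\bp\gamma\wedge\Xi=0$, because $\bp\gamma_j\wedge\Om_j=0$ on $X_j$ for reasons of bidegree. The form
$$F_\gamma\wedge\Xi=V_1\wedge\Om_2+\Om_1\wedge V_2$$
is real and positive, and $\sq\,\bar\gamma\wedge\gamma\wedge\Xi$ is semi-positive. Hence \eqref{ansatz} is a metric. By Lemma \ref{key}, its torsion form is $\sigma+\gamma\sim\beta_1+\beta_2$.
\end{proof}

Let $p_1,\dots,p_k$ be the projections of $X^k$, and write $\hat\beta=\sum_ap_a^*\beta$. For the product of $k$ copies of a Gauduchon metric of volume one, both $\deg\hat\beta$ and $I$ are multiplied by $k$, so nothing is gained. We add terms which couple the factors, so that the degree is unchanged while $I$ stays bounded.

\begin{proposition}\label{power}
Let $\omega$ be a Gauduchon metric of volume one on $X$, and let $C>\max_X|\tau|^2_\omega$. For every $k\geq1$ there is a Gauduchon metric $\hat\Om$ on $X^k$ such that
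$$I(\hat\Om)\leq C\qquad\text{and}\qquad\deg_{\hat\Om}\hat\beta=k\deg_\Om\beta$$
for every $(0,1)$-form $\beta$ on $X$.
\end{proposition}

\begin{proof}
Let $\mu=\omega^n/n!$. Define a $(1,0)$-vector field $v$ by $\gamma(\bar v)=\langle\gamma,\tau\rangle_\omega$ for all $(0,1)$-forms $\gamma$. Then $|v|=|\tau|$, and \eqref{fisher} reads
\begin{equation}\label{drift}
\int_XF_\gamma\wedge\Om=\int_X\gamma(\bar v)\,\mu .
\end{equation}
Since $\Om$ is Gauduchon, the left side vanishes for $\gamma=\bp f$. Therefore
\begin{equation}\label{divfree}
\int_X\bar v(f)\,\mu=\int_Xv(f)\,\mu=0\qquad\text{for all }f\in C^\infty(X,\C).
\end{equation}

Let $\Pi(v)$ be the real $(n-1,n-1)$-form such that $G\wedge\Pi(v)=-\sq\,G(v,\bar v)\,\mu$ for all $(1,1)$-forms $G$. For a $(1,0)$-form $\alpha$ we have
$$\sq\,\alpha\wedge\bar\alpha\wedge\Pi(v)=|\alpha(v)|^2\mu .$$
So $\Pi(v)$ is semi-positive, and $\Psi=\Om-C^{-1}\Pi(v)$ is positive. Moreover
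$$F_\gamma\wedge\Pi(v)=-d\gamma(v,\bar v)\,\mu=\big(\gamma([v,\bar v])-v(\gamma(\bar v))\big)\mu .$$
By \eqref{drift} and \eqref{divfree},
\begin{align}
\int_XF_\gamma\wedge\Pi(v)&=\int_X\gamma([v,\bar v])\,\mu,\label{bracket}\\
\int_XF_\gamma\wedge\Psi&=\int_X\gamma\big(\bar v-C^{-1}[v,\bar v]\big)\,\mu .\label{rest}
\end{align}

On $X^k$, let $\hat\mu$ be the product volume form, and let $u=(v,\dots,v)$ be the vector field which equals $v$ in each factor. The bracket $[u,\bar u]$ equals $[v,\bar v]$ in each factor. The pair $(u,\hat\mu)$ satisfies \eqref{divfree} by Fubini's theorem. Hence it satisfies \eqref{bracket}, where $\Pi(u)$ is defined using $\hat\mu$. We set
\begin{equation}\label{hatOm}
\hat\Om=C^{-1}\Pi(u)+\sum_{a=1}^kp_a^*\Psi\wedge\bigwedge_{b\neq a}p_b^*\mu .
\end{equation}
The sum over $a$ is a positive form, so $\hat\Om$ is a metric and $\Pi(u)\leq C\,\hat\Om$.

Let $\gamma$ be any $(0,1)$-form on $X^k$. The product of $F_\gamma$ with the $a$-th term of the sum involves only the restrictions of $\gamma$ to the slices on which the other variables are fixed. We apply \eqref{rest} on these slices and \eqref{bracket} to $\Pi(u)$. The bracket terms cancel, and we obtain
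\begin{equation}\label{drift2}
\int_{X^k}F_\gamma\wedge\hat\Om=\int_{X^k}\gamma(\bar u)\,\hat\mu .
\end{equation}
For $\gamma=\bp f$ the right side vanishes, so $\hat\Om$ is Gauduchon. For $\gamma=\hat\beta$ it equals $k\deg_\Om\beta$ by \eqref{drift}. Finally let $\gamma$ be the torsion form of $\hat\Om$. Then the left side is $I(\hat\Om)$, and the Cauchy-Schwarz inequality gives
$$I(\hat\Om)^2\leq\int_{X^k}|\gamma(\bar u)|^2\hat\mu=\int_{X^k}\sq\,\bar\gamma\wedge\gamma\wedge\Pi(u)\leq C\,I(\hat\Om).$$
Thus $I(\hat\Om)\leq C$.
\end{proof}

\begin{theorem}\label{effective}
Let $\beta$ be a Ricci primitive on $X$, and let $\omega$ be a Gauduchon metric of volume one with $\deg_\omega\beta>0$. Let $k_0$ be an integer with
$$k_0>\frac{\max_X|\p^*\omega|^2}{\deg_\omega\beta}.$$
Then $X^k$ has a Levi-Civita Ricci-flat metric for all $k\geq2k_0$. If $\bp\beta=0$, then $X^k$ has a Bismut Ricci-flat metric for all $k\geq4k_0$.
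\end{theorem}

\begin{proof}
Let $t=1$ or $t=2$ respectively, and choose $C$ with $\max|\tau|^2<C<k_0\deg_\omega\beta$. Write $k=k_1+k_2$ with $k_j\geq tk_0$. The metric of Proposition \ref{power} on $X^{k_j}$ has
$$\sS_{\hat\beta/t}(\hat\Om)=t^{-1}k_j\deg_\omega\beta-I(\hat\Om)>0 .$$
By Proposition \ref{product}, $X^k=X^{k_1}\times X^{k_2}$ has a metric with $t\tau\sim\hat\beta$. The form $\hat\beta$ is a Ricci primitive on $X^k$, and it is $\bp$-closed if $\beta$ is. We conclude by Lemma \ref{reduction}.
\end{proof}

For the converse we need a K\"unneth formula.

\begin{lemma}\label{kunneth}
Let $X_1,X_2$ be compact complex manifolds and $o_j\in X_j$. A $(0,1)$-form $\gamma$ on $X_1\times X_2$ with $\p\bp\gamma=0$ is equivalent to the sum of the pull-backs of its restrictions to $X_1\times\{o_2\}$ and $\{o_1\}\times X_2$.
\end{lemma}

\begin{proof}
We may assume that both restrictions vanish. Then the holomorphic $2$-form $\p\bar\gamma$ restricts to zero on both slices. So $\p\bar\gamma=\sum_i\alpha_i\wedge\alpha_i'$, where $(\alpha_i)$ and $(\alpha'_i)$ are linearly independent families of holomorphic $1$-forms on $X_1$ and $X_2$. Since $\p\bar\gamma$ is closed, all $\alpha_i$ and $\alpha_i'$ are closed.

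If an antiholomorphic $1$-form on a compact manifold equals $\bp f$, then $\p\bp f=0$ and $f$ is constant. Hence the Dolbeault classes $[\bar{\alpha_i}]$ are linearly independent, and so are the classes $[\bar{\alpha'_i}]$. But $\sum\bar{\alpha_i}\wedge\bar{\alpha_i'}=\bp\gamma$. By the K\"unneth formula for Dolbeault cohomology the sum is empty, so $\bp\gamma=0$. The same formula in degree one gives $\gamma\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (3). If $X$ has a positive Ricci primitive, we rescale the Gauduchon metric to volume one, and (2) follows from Theorem \ref{effective}. If $X$ is balanced with $\cB(X)=0$, then so is $X^k$, and for $k\geq2$ we apply Lemma \ref{reduction} with $\beta=0$. Clearly (2) implies (1).

Assume (1), and apply Proposition \ref{necessary} to $X^k$. If $X^k$ is balanced with $\cB=0$, then so is $X$, by fiber integration and by restriction to a slice. Otherwise $X^k$ has a Ricci primitive $\beta$ and a Gauduchon metric $\Theta$ with $\deg_\Theta\beta>0$. By Lemma \ref{kunneth}, $\beta\sim\sum p_a^*\beta_a$, where $\beta_a$ is the restriction of $\beta$ to a slice in the $a$-th direction. Each $\beta_a$ is a Ricci primitive on $X$, because $K_{X^k}$ restricts to $K_X$. The fiber integrals $\Om_a=(p_a)_*\Theta$ are Gauduchon metrics on $X$, and
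$$\sum_a\deg_{\Om_a}\beta_a=\deg_\Theta\beta>0 .$$
Put $\Om=\sum\Om_a$. The real part of the degree is the same for all Ricci primitives, so $\Re\deg_\Om\beta_1>0$.

If $\deg_{\Om_a}(\beta_a-\beta_1)=0$ for all $a$, then $\deg_\Om\beta_1>0$ and we are done. Otherwise choose $a$ such that $\delta=\beta_a-\beta_1$ has $\deg_{\Om_a}\delta\neq0$. After adding a small positive multiple of $\Om_a$ to $\Om$ if necessary, we have $\deg_\Om\delta\neq0$ and still $\Re\deg_\Om\beta_1>0$. The number $\deg_\Om\delta$ is purely imaginary. So for a suitable $s\in\R$, the Ricci primitive $\beta_1+s\delta$ has positive degree.

In the Bismut case $\beta$ is $\bp$-closed, and hence so are all the primitives in this argument.
\end{proof}

\section{Compact complex manifolds with holomorphic Killing fields}

A holomorphic vector field $Z$ on $X$ will be called \emph{Killing} if both $\Re Z$ and $\Im Z$ preserve some Hermitian metric. The closure of the group generated by their flows is then a compact torus $\T$ of biholomorphisms.

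\begin{lemma}\label{weight}
Let $Z$ be Killing, and let $\beta$ be a $(0,1)$-form with $\p\bp\beta=0$. Then $\T$ acts trivially on $H^{0,1}_{\mathrm A}(X)$, so $\beta$ is equivalent to its average $\beta'$ over $\T$. The function $\beta'(\bar Z)$ is constant.
\end{lemma}

\begin{proof}
By Cartan's formula, $\sL_{\bar Z}$ vanishes on $H^{0,1}_{\bp}(X)$ and $\sL_Z$ vanishes on antiholomorphic forms. In a finite dimensional unitary representation of $\T$, the operator $\sL_Z$ is the adjoint of $-\sL_{\bar Z}$. So $\T$ acts trivially on both ends of \eqref{exact}, and by complete reducibility on $H^{0,1}_{\mathrm A}(X)$.

Since $\sL_{\bar Z}\beta'=0$, the form $\bp(\beta'(\bar Z))=-\iota_{\bar Z}\bp\beta'$ is antiholomorphic. Thus $\beta'(\bar Z)$ is pluriharmonic, hence constant.
\end{proof}

We call the constant $\beta'(\bar Z)$ the \emph{weight} of $\beta$.

From now on let $Z$ be Killing, and let $\beta$ be any $\T$-invariant $(0,1)$-form such that $b=\beta(\bar Z)$ is a nonzero constant. Then $Z$ has no zeros. A form is \emph{basic} if it is $\T$-invariant and is annihilated by $\iota_Z$ and $\iota_{\bar Z}$. Locally, basic forms are pulled back from the space of orbits of $Z$, which has complex dimension $n-1$. By Cartan's formula, $d\beta$ is basic.

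Fix an invariant $(1,0)$-form $\eta$ with $\eta(Z)=1$, and put $\nu=\sq\,\eta\wedge\bar\eta$. For a basic form $W$ of degree $2n-2$ we set
$$\int_BW=\int_XW\wedge\nu .$$
Since $d\eta$ is basic and basic forms of degree $2n-1$ vanish, Stokes' theorem holds for $\int_B$. A \emph{transverse volume form} is a real basic $(n-1,n-1)$-form $V$ with $V\wedge\nu>0$. We obtain one by applying $-\sq\,\iota_{\bar Z}\iota_Z$ to an invariant volume form on $X$.

A \emph{transverse Gauduchon metric} is a basic $(n-2,n-2)$-form $\Xi$ which is positive on the local orbit spaces and satisfies $\p\bp\Xi=0$. There is a unique basic $(0,1)$-form $\sigma$ with $\bp\Xi=\sigma\wedge\Xi$. As in Lemma \ref{parts},
\begin{equation}\label{transparts}
\int_BF_\sigma\wedge\Xi=\int_B\sq\,\bar\sigma\wedge\sigma\wedge\Xi=\int_BQ_\sigma\wedge\Xi .
\end{equation}
We put $\sS^B_\beta(\Xi)=\int_BF_{\beta-\sigma}\wedge\Xi$.

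\begin{theorem}\label{killing}
For $Z$ and $\beta$ as above, the following are equivalent:
\begin{enumerate}
\item some Hermitian metric on $X$ has $\tau\sim\beta$;
\item some Gauduchon metric $\Om$ has $\sS_\beta(\Om)>0$;
\item some transverse Gauduchon metric $\Xi$ has $\sS^B_\beta(\Xi)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Om$ be any Gauduchon metric, let $\Om'$ be its average over $\T$, and put $\Xi=-\sq\,\iota_{\bar Z}\iota_Z\Om'$. If a $(1,1)$-covector $G$ is annihilated by $\iota_Z$ and $\iota_{\bar Z}$, then $G\wedge\Om'=G\wedge\Xi\wedge\nu$. So the basic form $\Xi$ is positive on the local orbit spaces, and
\begin{equation}\label{descend}
\int_XG\wedge\Om=\int_BG\wedge\Xi\qquad\text{for all basic $(1,1)$-forms }G.
\end{equation}
Taking $G=\sq\p\bp f$, we see that $\int_Bf\,\p\bp\Xi=0$ for every invariant function $f$. Hence $\p\bp\Xi=0$. Taking $G=F_\beta-Q_\sigma$ and using \eqref{fisher} and \eqref{transparts}, we get
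\begin{equation}\label{gain}
\sS^B_\beta(\Xi)=\sS_\beta(\Om)+\|\tau-\sigma\|^2 .
\end{equation}
This proves $(2)\Rightarrow(3)$.

$(1)\Rightarrow(3)$. We may assume that the metric $\Om$ in (1) is Gauduchon, with $\tau=\beta+\bp\phi$. Then $\sS_\beta(\Om)=0$. The function $(\tau-\sigma)(\bar Z)=b+\bar Z\phi$ has average $b\neq0$ over $\T$. So $\tau\neq\sigma$, and \eqref{gain} gives (3).

Now assume (3). Choose a transverse volume form $V$ with $\int_BV=\sS^B_\beta(\Xi)$. For $R>0$,
$$\Om_R=\nu\wedge\Xi+RV$$
is an invariant metric, and \eqref{descend} holds for $\Om_R$ and $\Xi$. So the invariant top form $\p\bp\Om_R$ has zero integral against every invariant function. Thus $\Om_R$ is Gauduchon.

$(3)\Rightarrow(2)$. Define $h$ by $\sq\,\bp\eta\wedge\Xi=hV$. The basic forms $\bp\bar\eta\wedge\Xi$, $\bp V$ and $\sigma\wedge V$ vanish for reasons of bidegree. Hence
$$\bp\Om_R=\sigma\wedge\nu\wedge\Xi+h\,\bar\eta\wedge V=(\sigma+R^{-1}h\,\bar\eta)\wedge\Om_R .$$
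So $\|\tau-\sigma\|^2=R^{-1}\int_B|h|^2V$ for this metric. By \eqref{gain}, $\sS_\beta(\Om_R)>0$ for large $R$.

$(3)\Rightarrow(1)$. By \eqref{poisson} and the choice of $V$, there is a function $\phi$ with
$$\sq\p\bp\phi\wedge\Om_1=(F_{\beta-\sigma}\wedge\Xi-V)\wedge\nu .$$
After averaging, $\phi$ is invariant. Then $\gamma=\beta-\sigma+\bp\phi$ satisfies
$$\gamma(\bar Z)=b,\qquad F_\gamma\wedge\Xi=V .$$
The form $\bp\gamma$ is basic, so $\bp\gamma\wedge\Xi=0$. Now \eqref{ansatz} becomes $\sq\,\bar\gamma\wedge\gamma\wedge\Xi+V$, which is positive because $b\neq0$. By Lemma \ref{key}, its torsion form is $\sigma+\gamma\sim\beta$.
\end{proof}

Together with Lemmas \ref{reduction} and \ref{weight}, this gives the following criterion.

\begin{corollary}\label{scalar}
Let $\beta$ be a Ricci primitive which has nonzero weight for some holomorphic Killing field. Then $X$ has a Levi-Civita Ricci-flat metric with $\tau\sim\beta$ if and only if it has a Gauduchon metric $\omega$ such that $\deg_\omega\beta$ is real and the total Levi-Civita scalar curvature of $\omega$ is positive.
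\end{corollary}

\section{The construction of metrics on products with Hopf surfaces and on torus bundles}

\subsection{Products with Hopf surfaces}
Let $H=H_{a,b}$ and $\alpha=2\log|a|/\log|ab|$. As in \cite{HLY}, define $\Phi>0$ on $\C^2\setminus\{0\}$ by
$$|z|^2\Phi^{-\alpha}+|w|^2\Phi^{\alpha-2}=1 .$$
Then $\Phi(az,bw)=|ab|\,\Phi(z,w)$. So the forms
$$\eta=\p\log\Phi,\qquad\chi=\sq\p\bp\log\Phi$$
descend to $H$. So does $\Phi^{-2}$ times the Euclidean volume form, and its Chern Ricci form is $2\chi$. By \cite[Lemma~6.2]{HLY}, $\chi$ is semi-positive of rank one.

The flow of $Z=\alpha z\p_z+(2-\alpha)w\p_w$ at time $s\in\C$ multiplies $\Phi$ by $|e^s|^2$. Hence $\eta(Z)=1$, and the flow preserves $\eta$, $\chi$ and the metric $\chi+\sq\,\eta\wedge\bar\eta$. So $Z$ is Killing on $H$ and on $X\times H$, and $\chi$ is basic.

\begin{proof}[Proof of Theorem \ref{hopf}]
Let $\rho$ be the given form. Fix a Gauduchon metric $\omega_0$ of volume one on $X$, with associated forms $\Om_0$, $\tau_0$ and volume form $\mu$. In case (1), put $t=1$ and choose a $(0,1)$-form $\beta_0$ on $X$ with $\Ric(\omega_0)-\rho=\Re F_{\beta_0}$. In case (2), put $t=2$ and choose $\beta_0$ with $\Ric(\omega_0)-\rho=\Re(-\sq\,d\beta_0)$.

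For $\lambda\in\R$ and $R>0$ we define on $X\times H$
$$\beta=\beta_0-2(1+\sq\lambda)\,\bar\eta,\qquad \Xi=\Om_0\wedge\chi+R\mu .$$
The form $\beta$ is invariant, $\beta(\bar Z)=-2(1+\sq\lambda)\neq0$, and
\begin{equation}\label{Fhopf}
F_\beta=F_{\beta_0}+2(1+\sq\lambda)\chi,\qquad\bp\beta=\bp\beta_0 .
\end{equation}
The form $\Xi$ is a transverse Gauduchon metric with $\sigma=\tau_0$. With $A=\int_H\chi\wedge\nu>0$ we find
$$t\,\sS^B_{\beta/t}(\Xi)=A\left(\deg_{\Om_0}\beta_0-tI(\Om_0)+2R(1+\sq\lambda)\right).$$
We first choose $R$ so large that the real part is positive. We then choose $\lambda$ so that the imaginary part vanishes. By Theorem \ref{killing}, $X\times H$ has a metric with $t\tau\sim\beta$.

The form $\Ric(\omega_0)+2\chi$ is a Chern Ricci form on $X\times H$. By Lemma \ref{reduction} and \eqref{Fhopf}, a conformal metric has $\LC=\rho$ in case (1) and $\RB=\rho$ in case (2).

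Conversely, if $X\times H$ has a Levi-Civita (resp.\ Bismut) Ricci-flat metric, then $\cA$ (resp.\ $c_1$) vanishes on $X\times H$. It vanishes on $X$ by restriction to a slice.
\end{proof}

\subsection{Torus bundles over K\"ahler manifolds}
Let $\pi:X\to Y$ be a holomorphic principal bundle whose fiber is a compact complex torus of dimension $r$, and let $Y$ be compact K\"ahler. We assume that $r$ and $\dim Y$ are positive. (Otherwise $X$ is K\"ahler, and Theorem \ref{bundle} follows from the $\p\bp$-lemma and Yau's theorem.)

We need the duality between the pseudo-effective cone and the movable cone of $Y$. It is due to Witt Nystr\"om \cite{WN} for projective manifolds and to Tosatti \cite{To} in general. Fu and Xiao \cite[Appendix]{FX} showed that it implies the following statement.

\begin{theorem}[\cite{FX,WN,To}]\label{cones}
On a compact K\"ahler manifold, the dual of the pseudo-effective cone is the closure of the cone of classes of balanced metrics.
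\end{theorem}

\begin{lemma}\label{lift}
Let $\Psi$ be a Gauduchon metric on $Y$. There are Gauduchon metrics $\Om_R$ on $X$, for $R>0$, such that $I(\Om_R)\to0$ as $R\to\infty$ and
$$\int_X\pi^*G\wedge\Om_R=\int_YG\wedge\Psi$$
for every closed $(1,1)$-form $G$ on $Y$.
\end{lemma}

\begin{proof}
The metric $\Psi$ pairs positively with every nonzero pseudo-effective class, so it defines an interior point of the dual cone. The balanced cone is open and convex. By Theorem \ref{cones}, we may therefore assume that $d\Psi=0$.

Let $\eta_1,\dots,\eta_r$ be invariant $(1,0)$-forms dual to a basis of the vector fields generating the torus action. The forms $d\eta_j$ are pulled back from $Y$. Put $\nu=\sq\sum\eta_j\wedge\bar{\eta_j}$, and scale the basis so that $\nu^r$ has integral one on each fiber. With a volume form $V$ on $Y$, set
$$\Om_R=\Psi\wedge\nu^r+R\,V\wedge\nu^{r-1}.$$
This is a metric with $\pi_*\Om_R=\Psi$. Define functions $h_j$ on $Y$ by $r\sq\,\bp\eta_j\wedge\Psi=h_jV$. Then
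$$\bp\Om_R=\sum_jh_j\bar{\eta_j}\wedge V\wedge\nu^{r-1}.$$
The right side is closed, because $V$ annihilates all forms of positive degree on $Y$. So $\Om_R$ is Gauduchon. Its torsion form is $R^{-1}\sum h_j\bar{\eta_j}$, whence $I(\Om_R)=O(R^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
The condition is necessary by Proposition \ref{necessary}. In the balanced case it is sufficient by Lemma \ref{reduction}. So let $\beta$ be a Ricci primitive with $\deg_\Om\beta>0$, and let $t=1$ or $t=2$ as before.

All vector fields $Z$ generating the torus action are Killing. By Lemma \ref{weight}, we may assume that $\beta$ is invariant under the whole torus and that every $\beta(\bar Z)$ is constant. Then $F_\beta=\pi^*G$ for a closed $(1,1)$-form $G$ on $Y$. We apply Lemma \ref{lift} to $\Psi=\pi_*\Om$. This gives $\deg_{\Om_R}\beta=\deg_\Om\beta$, so $\sS_{\beta/t}(\Om_R)>0$ for large $R$.

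Suppose that $\beta(\bar Z)=0$ for all $Z$. Then $\beta$ is pulled back from $Y$, so $G$ is $\p$-exact. By the $\p\bp$-lemma $G$ is $\p\bp$-exact, which contradicts $\deg_\Om\beta>0$. Hence $\beta$ has nonzero weight for some $Z$. We conclude by Theorem \ref{killing}, applied to $\beta/t$, and Lemma \ref{reduction}.
\end{proof}

\begin{corollary}\label{uniruled}
Let $Y$ be a projective manifold with $c_1(Y)\neq0$. Let $X$ be the quotient of the complement of the zero section in $K_Y$ by multiplication by a number $q$ with $|q|>1$. Then $X$ admits a Levi-Civita Ricci-flat metric if and only if $Y$ is uniruled.
\end{corollary}

\begin{proof}
Let $N$ be the squared norm on $K_Y$ induced by a metric $\omega_Y$. The form $\beta=-\bp\log N$ descends to $X$, and $F_\beta=\pi^*\Ric(\omega_Y)$. Since $K_X=\pi^*K_Y$, it is a Ricci primitive. By \cite{BDPP}, $Y$ is uniruled if and only if $K_Y$ is not pseudo-effective. In that case $\beta$ is positive, by Lamari's lemma and Lemma \ref{lift}, and Theorem \ref{bundle} applies.

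Otherwise $K_Y$ is pseudo-effective with nonzero class. Then $K_X$ has positive degree for every Gauduchon metric, and both alternatives in Proposition \ref{necessary} fail.
\end{proof}

Our last example shows the role of the imaginary part of the degree. For $p,q\geq1$ and $\zeta\in\C\setminus\R$, the Calabi-Eckmann manifold $X_\zeta\cong\Sph^{2p+1}\times\Sph^{2q+1}$ is the quotient of $(\C^{p+1}\setminus0)\times(\C^{q+1}\setminus0)$ by the action $s\cdot(z,w)=(e^sz,e^{\zeta s}w)$ of $\C$. It is simply connected, $c_1(X_\zeta)=0$, and its canonical bundle is not pseudo-effective. For invariant Bismut Ricci-flat metrics on these manifolds, see \cite{Ba,Lau}.

\begin{corollary}\label{CE}
If
\begin{equation}\label{range}
\Re\zeta>-\frac{p+1}{q+1}\qquad\text{and}\qquad\Re\zeta^{-1}>-\frac{q+1}{p+1},
\end{equation}
then $X_\zeta$ admits Levi-Civita Ricci-flat metrics and Bismut Ricci-flat metrics. Otherwise no power of $X_\zeta$ admits a metric of either kind.
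\end{corollary}

\begin{proof}
The manifold $X_\zeta$ is a principal elliptic bundle over $Y=\PP^p\times\PP^q$, and $\cB(X_\zeta)\neq0$. The $\bp$-closed form
$$\beta=-c\,\bp\log|z|^2-c'\,\bp\log|w|^2$$
descends to $X_\zeta$ when $c+c'\bar\zeta=0$. By Lemma \ref{weight} and $H^{0,1}_{\mathrm A}(Y)=0$, these forms represent all of $H^{0,1}_{\mathrm A}(X_\zeta)$. We have $F_\beta=c\,\omega_1+c'\omega_2$, where $\omega_1,\omega_2$ are the Fubini-Study forms. Averaging over the fibers shows that $\pi^*$ is injective on $H^{1,1}_{\mathrm{BC}}(Y)$. So $\beta$ is a Ricci primitive if and only if $\Re c=p+1$ and $\Re c'=q+1$. These equations have a unique solution, and it satisfies
$$\Im c=\frac{(q+1)|\zeta|^2+(p+1)\Re\zeta}{\Im\zeta},\qquad
\Im c'=-\frac{(p+1)+(q+1)\Re\zeta}{\Im\zeta}.$$
By fiber integration and Lemma \ref{lift}, the degrees of $\beta$ are the numbers $cx+c'y$ with $x,y>0$. At least one of the two numerators above is positive. Hence $\beta$ is positive if and only if both are, which is \eqref{range}. Now apply Theorems \ref{bundle} and \ref{main}.
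\end{proof}

\end{document}
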